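# Ricci flow with large Weyl curvature and the pinching problems of Yau and Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed manifold of dimension $n\ge10$ satisfying $\sqrt{(n-1)/n}\,|\mathrm{Ric}_0|+\sqrt3\,|W|<\mathrm{Scal}/n$ is diffeomorphic to a spherical space form. The first coefficient is sharp, and the second is asymptotically sharp up to a factor $\sqrt{3/2}$. The condition does not imply positive isotropic curvature. As applications, we obtain a differentiable sphere theorem for Yau's sectional–scalar pinching problem with the optimal order in $n$, and the exact answer to Li's question on the curvature operator of the second kind for a positive proportion of its parameter range in all large dimensions. We also show that Hamilton's pinching-set method cannot settle either problem completely.

## 1. Introduction

Write
$$s=\frac{\mathrm{Scal}}n,\qquad \bar\lambda=\frac{\mathrm{Scal}}{n(n-1)},\qquad E=\mathrm{Ric}-sg,$$
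and let $W$ be the Weyl tensor. Matrices have norm $|E|^2=\sum E_{ij}^2$, and curvature tensors have norm $|R|^2=\frac14\sum R_{ijkl}^2$. Manifolds are closed and connected, and curvature conditions are pointwise.

We say that $(M,g)$ *flows to a space form* if its normalized Ricci flow converges smoothly to a metric of constant positive curvature. In that case $M$ is diffeomorphic to a spherical space form.

### Previous results

**Li's question.** Let $\lambda_1\le\dots\le\lambda_N$, with $N=(n-1)(n+2)/2$, be the eigenvalues of the curvature operator of the second kind $\mathring R$. Their mean is $\bar\lambda$. For $1\le\alpha<N$ and $\theta>-1$, Li [L2] introduced the condition
$$\alpha^{-1}(\lambda_1+\dots+\lambda_\alpha)>-\theta\bar\lambda,\tag{1.1}$$
where the sum is interpolated linearly between integers. The case $\theta=0$ is called $\alpha$-positivity. Li asked for the largest $\theta=\bar\theta(n,\alpha)$ for which (1.1) forces $M$ to be diffeomorphic to a spherical space form. The example $S^{n-1}\times S^1$ gives
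$$\bar\theta(n,\alpha)\le\bar\Theta_{n,\alpha}:=\frac1\alpha-\frac{n(\alpha-n)_+}{(n-2)\alpha}.$$

Li proved equality for $n=3,4$. To my knowledge, no value of $\bar\theta(n,\alpha)$ was known for $n\ge5$. In those dimensions, following Cao–Gursky–Tran [CGT], differentiable sphere theorems are known under $\frac{10}3$-positivity [CW] and, for $n\ge12$, under $\frac92$-positivity [L1]. The results of [NPW, L2] for larger $\alpha$ concern rational homology.

**Yau's problem.** Problem 12 of [Y], as formulated in [GX], asks whether a simply connected manifold with
$$\sec>\frac{\mathrm{Scal}}{n(n+2)}=\frac{\mathrm{Scal}}{n^2-n+3n}$$
is a sphere. The borderline example is $\mathbb{CP}^{n/2}$. Gu and Xu [GX] proved this with $6$ in place of $3n$. Li obtained $12$ up to homeomorphism, and Ge [Ge] obtained $12$ up to diffeomorphism; see [LMP1] for the history. Under Yau's own hypothesis, Li, Matinpour and Petersen [LMP1] proved that the intermediate Betti numbers vanish.

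There is a similar gap for upper bounds. Sphere theorems are known under $\sec<\mathrm{Scal}/(n^2-n-6)$, while the sharp denominator for Betti numbers is $(n-1)(n-2)$; see [LMP2].

All the sphere theorems above pass through positive isotropic curvature or a stronger condition.

**Norm pinching.** Huisken [Hu], Margerin [M1] and Nishikawa [Ni] proved convergence of the Ricci flow when the distance from $R$ to constant curvature is small compared with $s$. Huisken's theorem allows $|W|$ of order $s/n$. Margerin found the sharp result of this type in dimension four [M2] and announced higher-dimensional versions. Because of the cylinder, no condition of this type can allow $|W|$ of order larger than $s/\sqrt n$. For Einstein metrics, Weyl bounds of order $s$ appear in a programme of Böhm and Wilking; see [Po].

### New results

**Theorem A.** *Let $n\ge10$. If*
$$\sqrt{\tfrac{n-1}n}\,|E|+\sqrt3\,|W|<\frac{\mathrm{Scal}}n,$$
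*then $(M^n,g)$ flows to a space form.*

Equality holds on $S^{n-1}\times S^1$, so the first coefficient cannot be lowered. For even $n$, the product $S^{n/2}\times S^{n/2}$ shows that the second cannot be lowered below $\sqrt{2(n-1)(n-2)}/n$, which tends to $\sqrt2$.

**Theorem B.** *Let $n\ge10$ and $\mathrm{Scal}>0$. Suppose that at each point*
$$\min\sec\ge\Big(1-\frac5{8(n-1)}\Big)\bar\lambda\qquad\text{or}\qquad\max\sec\le\Big(1+\frac5{8(n-1)}\Big)\bar\lambda .$$
*Then $(M^n,g)$ flows to a space form. In particular, this holds if*
$$\sec\ge\frac{\mathrm{Scal}}{n^2-n+\frac58n}>0 .$$

Thus the constant $12$ is replaced by $\frac58n$, where Yau's problem asks for $3n$. This improves on [Ge] for every $n\ge20$. Both bounds have the optimal order in $n$, by $\mathbb{CP}^{n/2}$ and $S^{n-1}\times S^1$.

**Theorem C.** *There is an absolute constant $\delta>0$ with the following property. If $n\ge1/\delta$ and $(1-\delta)N\le\alpha<N$, then every $(M^n,g)$ satisfying (1.1) with $\theta=\bar\Theta_{n,\alpha}$ flows to a space form. Hence $\bar\theta(n,\alpha)=\bar\Theta_{n,\alpha}$ in this range.*

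We do not reach Yau's constant, and we do not answer Li's question for all $\alpha$. The next theorem shows that Hamilton's pinching sets, recalled in §2, cannot achieve either goal. It concerns algebraic curvature tensors and does not produce counterexample manifolds.

**Theorem D.**

(a) *For each $c>2$ and all large $n$, some curvature tensor with $\sec\ge\mathrm{Scal}/(n^2-n+cn)>0$ lies in no pinching set.*

(b) *There is an absolute constant $C$ such that, if $n\ge C$ and $C\sqrt n\le\alpha\le n^2/C$, some $\alpha$-positive curvature tensor satisfying (1.1) with $\theta=\bar\Theta_{n,\alpha}$ lies in no pinching set.*

The proof of Theorem A has two ingredients. The first is a dimension-free bound for the reaction term of the Ricci flow. The second is a norm on the $(|E|,|W|)$-plane whose unit circle consists, in each quadrant, of a parabolic arc and a tangent segment. The arc handles the cylinder, which is a degenerate equilibrium of the rescaled ODE. The segment uses the fact that, relative to $s$, Weyl curvature decays about $n$ times faster than traceless Ricci curvature.

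## 2. The reaction term

Repeated indices are summed, and $I$ denotes the tensor of constant curvature $1$. A curvature tensor acts self-adjointly on matrices by
$$\tilde R(A)_{ik}=R_{ijkl}A_{jl}.$$
On skew matrices this is the usual curvature operator, by the Bianchi identity. On symmetric matrices put $\overline R=-\tilde R$. Then $\mathring R$ is the compression of $\overline R$ to the traceless symmetric matrices $S^2_0$. Since $\operatorname{tr}\tilde R^2=4|R|^2$, we have
$$\operatorname{tr}\overline R^{\,2}=3|R|^2,\qquad \overline R(g)=-\mathrm{Ric}.\tag{2.1}$$
We also use the standard decomposition
$$|R|^2=|W|^2+\frac{|E|^2}{n-2}+\frac{\mathrm{Scal}^2}{2n(n-1)}.\tag{2.2}$$

For a matrix $A$, put $(\Lambda^2A)_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk}$. Then
$$\tilde R(A,A)=2\langle R,\Lambda^2A\rangle,\qquad \langle\Lambda^2A,\Lambda^2B\rangle=\tfrac12\big(\langle A,B\rangle^2-\operatorname{tr}[(A^TB)^2]\big).\tag{2.3}$$

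Hamilton's ODE is $R'=Q(R)$, where
$$Q(R)_{ijkl}=\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}.\tag{2.4}$$
Write $Q(R,S)$ for the polarization. It is standard [Hu, BW] that $\langle Q(R_1,R_2),R_3\rangle$ is totally symmetric and that $\mathrm{Ric}(Q(R))=\tilde R(\mathrm{Ric})$. If $R$ is diagonal in the basis $e_i\wedge e_j$ with entries $K_{ij}$, the ODE becomes
$$K_{ij}'=K_{ij}^2+\sum_{k\ne i,j}K_{ik}K_{jk}.\tag{2.5}$$

A *pinching set* is a closed, convex, $O(n)$-invariant set of curvature tensors that is preserved by the ODE and in which, for each $\kappa<1$, the elements that are not weakly $\kappa$-pinched form a bounded set.

**Hamilton's criterion** ([Ha, §5], [Br, Chapter 5]). *If $\mathrm{Scal}>0$ and all curvature tensors of $(M,g)$ lie in one pinching set, then $(M,g)$ flows to a space form.*

**Proposition 2.1.** *In every dimension, $|Q(R)|\le\sqrt3\,|R|^2$.*

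*Proof.* **Step 1: reduction to 3-tensors.** Let $T_{pjk}$ be skew in $j,k$ with vanishing cyclic sum. Define skew matrices $\omega_p$ and symmetric matrices $h_p$ by
$$(\omega_p)_{jk}=T_{pjk},\qquad (h_p)_{jk}=\frac{T_{jpk}+T_{kpj}}{\sqrt3}.$$
The cyclic identity gives
$$T_{jpk}=\big(\tfrac12\omega_p+\tfrac{\sqrt3}2h_p\big)_{jk}.\tag{2.6}$$
Let $\Xi(T)$ be the orthogonal projection of $\sum_p(\Lambda^2\omega_p+\Lambda^2h_p)$ to the space of curvature tensors.

Apply this construction to the slices $T^a_{pjk}=R_{apjk}$. By (2.3), (2.4) and (2.6), every curvature tensor $S$ satisfies
$$\langle Q(R),S\rangle=\frac38\sum_{a,p}\big(\tilde S(\omega^a_p,\omega^a_p)+\tilde S(h^a_p,h^a_p)\big)=\frac34\sum_a\langle S,\Xi(T^a)\rangle .$$
Since $\sum_a|T^a|^2=4|R|^2$, it suffices to prove $9|\Xi(T)|^2\le3$ when $|T|^2=\sum_p|\omega_p|^2=1$.

**Step 2: tetrahedral contractions.** Put $t=\sum_{p,q}\operatorname{tr}[(\omega_p\omega_q)^2]$. We claim that
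$$\sum_{p,q}\operatorname{tr}[(h_ph_q)^2]=t,\qquad \sum_{p,q}\operatorname{tr}[(\omega_ph_q)^2]=\sum_{p,q}\operatorname{tr}(\omega_p^T\omega_qh_ph_q)=\frac t3.\tag{2.7}$$

Each of these four sums places a linear combination of index permutations of $T$ at each vertex of a tetrahedron and contracts along the six edges. Such linear combinations are parametrized by the two-dimensional irreducible representation $U$ of $S_3$. Thus $T$ defines a linear functional on $U^{\otimes4}$, invariant under the action of $S_4$ that relabels the vertices and their edges.

The character of this action takes the values $16,0,4,-2,2$ on the classes of $1,(12),(12)(34),(123),(1234)$. The space of invariant functionals therefore has dimension
$$\frac{16+0+3\cdot4-8\cdot2+6\cdot2}{24}=1 .$$
So the four sums are in fixed proportions, independent of $T$ and of the dimension. For the tensor whose only nonzero entries are $T_{212}=-T_{221}=1/\sqrt2$, they equal $\frac12,\frac12,\frac16,\frac16$. This proves (2.7).

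**Step 3: the norm of $\Xi$.** Let $G_{pq}=\langle\omega_p,\omega_q\rangle$, $H_{pq}=\langle h_p,h_q\rangle$ and $P=\sum_p\omega_p^T\omega_p$. By (2.6), $P=\frac14G+\frac34H$.

Each $\Lambda^2h_p$ is a curvature tensor. The 4-form part of $\sum_p\Lambda^2\omega_p$ is
$$-\tfrac23\sum_p\big((\omega_p)_{ij}(\omega_p)_{kl}-(\omega_p)_{ik}(\omega_p)_{jl}+(\omega_p)_{il}(\omega_p)_{jk}\big),$$
and its squared norm is $\frac13(|G|^2-2t)$. By (2.3) and (2.7),
$$|\Xi|^2=\tfrac12(|G|^2-t)+\tfrac12(|H|^2-t)-\tfrac t3-\tfrac13(|G|^2-2t).$$
Equivalently,
$$9|\Xi|^2=8|P|^2+|G|^2-4t-\big(3\langle G,H\rangle+2t\big).\tag{2.8}$$

**Step 4: three inequalities.** First, by (2.7), the last bracket in (2.8) is the sum of the squares of the entries of
$$\sum_p\big((\omega_p)_{ij}(h_p)_{kl}+(\omega_p)_{ik}(h_p)_{lj}+(\omega_p)_{il}(h_p)_{jk}\big).$$
It is therefore nonnegative.

Second, skew matrices satisfy $|[A,B]|^2\le|A|^2|B|^2-\langle A,B\rangle^2$; compare [BL]. Indeed, if $A$ has eigenvalues $\pm ia_j$, then the eigenvalues of $\operatorname{ad}_A$ on skew matrices have modulus at most $\max_{j\ne k}(|a_j|+|a_k|)\le|A|$, and $[A,A]=0$. Summing over the pairs $\omega_p,\omega_q$ gives
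$$2|P|^2-2t\le1-|G|^2.$$

Third, the squared norm of the 4-form $A\wedge B$ is a positive multiple of $|A|^2|B|^2+\langle A,B\rangle^2-4\operatorname{tr}(A^2B^2)$. Summing gives
$$4|P|^2\le1+|G|^2.$$

Inserting these three inequalities into (2.8) yields $9|\Xi|^2\le4|P|^2+2-|G|^2\le3$. ∎

## 3. Reduction to three variables

From now on, $n\ge10$ and $m=n-1$. A subscript $0$ on a matrix denotes its traceless part. Let $D$ be the Weyl part of $\Lambda^2E$. Hamilton's ODE splits as follows (compare [BW, §2]):
$$\begin{aligned}s'&=s^2+\tfrac1n|E|^2,\\ E'&=\tfrac{n-2}{m}sE-\tfrac2{n-2}(E^2)_0+\tilde W(E),\\ W'&=Q(W)+\tfrac1{n-2}D.\end{aligned}\tag{3.1}$$

To check this, note that $R-W$ is diagonal in an eigenbasis of $E$, with entries $\frac sm+\frac{E_i+E_j}{n-2}$. The first two equations then follow from $\mathrm{Ric}'=\tilde R(\mathrm{Ric})$. The same identity shows that $Q$ preserves Weyl tensors, so $Q(W,R-W)$ has no Weyl part, by total symmetry. Finally, (2.5) shows that the Weyl part of $Q(R-W)$ is $D/(n-2)$.

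Put $c_n=(n-2)/\sqrt{nm}$. For $E\ne0$, define $\tau\in\mathbb R$ and $\sigma\ge0$ by
$$-\operatorname{tr}E^3=\tau c_n|E|^3,\qquad |D|=\sigma\sqrt{\tfrac{n-2}{2m}}\,|E|^2 .$$
For $E=0$, put $\tau=\sigma=0$. Set $\eta=2(1-\tau)$.

**Lemma 3.1.** *We have $\tau^2+\sigma^2\le1$ and $\sigma^2\le\frac89\eta$.*

*Proof.* Let $H=-E/|E|$. We have $\mathrm{Ric}(\Lambda^2H)=-H^2$ and $|\Lambda^2H|^2=\frac12(1-\operatorname{tr}H^4)$. Hence (2.2) gives
$$1-\sigma^2=|(H^2)_0|^2/c_n^2.$$
Since $\tau=\langle(H^2)_0,H\rangle/c_n$, the first inequality follows. It implies the second when $\tau\le\frac79$.

Suppose $\tau>\frac79$. Let $v$ be a unit eigenvector for the largest eigenvalue of $H$, and let $\phi=\sqrt{n/m}\,(v\otimes v)_0$. Write
$$H=a\phi+bB,\qquad a^2+b^2=1,\quad b\ge0,$$
with $B\in S^2_0(v^\perp)$ of norm one. The largest eigenvalue $a\sqrt{m/n}$ is at least $\operatorname{tr}H^3$. Therefore $a\ge\frac{n-2}m\tau>\frac{56}{81}$, and $b<0.723$.

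Put $\xi=a-\langle H^2,\phi\rangle/c_n$ and $\zeta=b-\langle H^2,B\rangle/c_n$. The first inequality, applied to $B$, gives $\operatorname{tr}B^3\le c_n$. Direct computation then yields
$$\xi=a(1-a)+\frac{b^2}{n-2}\le\frac58b^2,\qquad \zeta\ge b(1-b),\qquad \eta=2(a\xi+b\zeta).$$
Bessel's inequality gives $1-\sigma^2\ge(a-\xi)^2+(b-\zeta)^2$, that is, $\eta-\sigma^2\ge\xi^2+\zeta^2$. It remains to show that
$$\xi^2+\zeta^2\ge\tfrac29(a\xi+b\zeta).$$

If $b\le\frac12$, then $\zeta\ge b/2$, and so $\zeta(\zeta-\frac29b)\ge\frac5{36}b^2\ge\frac29a\xi$.

If $\frac12\le b<0.723$, then $\zeta>\frac15$ and $\xi>\frac1{10}$. Hence $\sqrt{\xi^2+\zeta^2}>\frac29$, and Cauchy–Schwarz finishes the proof. ∎

The lemma implies that, for all $x\ge0$,
$$\eta-2\sigma x\ge-\kappa(x)x^2,\qquad \kappa(x):=\min\Big\{\frac89,\ \frac2{1+\sqrt{1+x^2}}\Big\}.\tag{3.2}$$
Indeed, $\frac98\sigma^2-2\sigma x\ge-\frac89x^2$ and $\tau+\sigma x\le\sqrt{1+x^2}$. The function $\kappa$ is nonincreasing.

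Now set
$$e=\sqrt{m/n}\,|E|,\qquad w=\sqrt{2m(m-1)}\,|W|,\qquad w_0=\sqrt{2m(m-1)/3}.$$
The hypothesis of Theorem A reads $e+w/w_0<s$. By (3.1), (2.3) and Proposition 2.1, the right derivatives along the ODE satisfy
$$\begin{aligned}ms'&=ms^2+e^2,\\ me'&\le(m-1)se+2\tau e^2+\sigma ew,\\ mw'&\le\frac m{w_0}w^2+n\sigma e^2.\end{aligned}\tag{3.3}$$

## 4. The pinching set

Since $w_0-\frac12<n<2w_0-2$, there is $q_0\in(1,2)$ with $q_0w_0-\frac12q_0^2=n$. For $w\ge0$, define
$$q(w)=\min\{w,q_0\},\qquad \psi(w)=\frac1n\int_0^wq(u)\,du .$$
The function $\psi$ is convex and $C^1$, and $\psi(w_0)=1$.

Let $\nu$ be the norm on $\mathbb R^2$ with unit ball $\{|e|+\psi(|w|)\le1\}$. On the closed first quadrant, $\nu$ is nondecreasing in each variable, is $C^1$ away from the origin, and satisfies
$$e\le\nu(e,w)\le e+w/w_0 .$$
Theorem A is therefore a special case of the following result.

**Theorem 4.1.** *If $n\ge10$ and $\nu(e,w)<s$ on $M$, then $(M^n,g)$ flows to a space form.*

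The main point is an inequality on the unit circle of $\nu$.

**Lemma 4.2.** *Let $e,w\ge0$ and $e+\psi(w)=1$. Put $q=q(w)$ and $L=\frac1n\big(m(1-w/w_0)+e^2\big)$. If $\tau,\sigma$ satisfy the conclusions of Lemma 3.1, then*
$$\Phi:=\eta e^2-\sigma e(w+qe)+qwL\ge0 .$$

*Proof.* **The arc $w\le q_0$.** Here $q=w<2$ and $e=1-w^2/(2n)\in(0,1]$. By (3.2),
$$\Phi\ge e^2(\eta-2\sigma w/e)+Lw^2\ge(L-\kappa(w))\,w^2 .$$
Since $n\ge10$,
$$L\ge1-\frac m{nw_0}w-\frac{w^2}{n^2}\ge1-0.13w-0.01w^2.$$
For $w\le\frac45$, this exceeds $\frac89$.

For $\frac45\le w\le2$, it is at least $1-0.15w$. On this interval $(1+\sqrt{1+w^2})^2\le\frac{20}3w$, because the left side is convex and the inequality holds at both endpoints. Hence
$$1-\kappa(w)\ge\frac{w^2}{(1+\sqrt{1+w^2})^2}\ge0.15w .$$
In both cases $L\ge\kappa(w)$.

**The segment $q_0\le w\le w_0$.** Here $q=q_0$ and $e=q(w_0-w)/n$. Thus $L\ge\kappa_0e$, where
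$$\kappa_0=\frac m{qw_0}=\frac m{n+q^2/2}\ge\frac9{10+q^2/2}.$$
We have $\kappa_0q=m/w_0\ge1\ge\sigma$ and $w\ge eq$. Therefore
$$\Phi\ge e\big[e(\eta-\sigma q)+w(\kappa_0q-\sigma)\big]\ge e^2(\eta-2\sigma q+\kappa_0q^2)\ge e^2q^2(\kappa_0-\kappa(q)).$$
Put $u=\sqrt{1+q^2}\in[\sqrt2,\sqrt5]$. The inequality $9/(10+q^2/2)\ge2/(1+u)$ is equivalent to $u^2-9u+10\le0$, which holds on this interval. ∎

*Proof of Theorem 4.1.* Consider a solution of the ODE with $s>0$ and $0<r:=\nu(e,w)/s<1$. Write $(e,w)=rs(\bar e,\bar w)$, so that $\nu(\bar e,\bar w)=1$. The partial derivatives of $\nu$ at this point satisfy
$$\nu_e>0,\qquad \nu_w=\frac{q(\bar w)}n\nu_e,\qquad \nu_e\bar e+\nu_w\bar w=1 .$$
By (3.3),
$$\frac{m\,r'}{rs}\le-A+rB-r^2\bar e^2,$$
where
$$A=m-(m-1)\nu_e\bar e\ge1,\qquad B=\nu_e(2\tau\bar e^2+\sigma\bar e\bar w)+\nu_w\Big(\frac m{w_0}\bar w^2+n\sigma\bar e^2\Big).$$
Expanding and applying Lemma 4.2 at $(\bar e,\bar w)$ gives
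$$B-A-\bar e^2=-\nu_e\big(\bar e(1-\bar e)^2+\Phi\big)\le0 .$$
Consequently
$$\frac{m\,r'}{rs}\le-(1-r)(A-r\bar e^2)\le-(1-r)^2.\tag{4.1}$$

Fix $r_0\in(0,1)$ and put $\varepsilon=(1-r_0)^2/n$. By (4.1), the condition $r\le r_0$ is preserved. Since $e\le s$, we also have $ms'\le ns^2$. Hence $rs^\varepsilon$ is nonincreasing while $r\le r_0$. For each $K>0$, the set
$$\mathcal F=\{R:\ s\ge0,\ \ \nu(e,w)\le r_0s,\ \ \nu(e,w)\le Ks^{1-\varepsilon}\}$$
is therefore preserved by the ODE.

This set is closed and $O(n)$-invariant. It is convex because $R\mapsto\nu(e,w)$ is a seminorm. If $|R|\to\infty$ in $\mathcal F$, then $s\to\infty$ and $(|E|+|W|)/s\to0$. Thus $\mathcal F$ is a pinching set. By compactness, it contains all curvature tensors of $M$ for suitable $r_0$ and $K$. Hamilton's criterion completes the proof. ∎

## 5. Proof of Theorem B

At each point we can write $R=\mu I\pm P$, where $P$ has nonnegative sectional curvature and scalar curvature $S=\frac58n\bar\lambda$. Up to sign, $P$ and $R$ have the same traceless Ricci and Weyl tensors.

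Nonnegative sectional curvature gives $0\le\mathrm{Ric}(P)\le\frac S2g$. Hence $|\mathrm{Ric}(P)|^2\le S^2/2$, and
$$e^2\le\frac mn\cdot\frac{n-2}{2n}S^2\le\frac12\Big(\frac{mS}n\Big)^2 .$$

Every Jacobi operator $J_v=\tilde P(v\otimes v)$ is nonnegative, so $|J_v|^2\le(\operatorname{tr}J_v)^2$. Average this over a standard Gaussian vector $v$; the average of the left side also appears in [LMP2, §2.2]. Using (2.1), we get
$$|\mathrm{Ric}(P)|^2+6|P|^2\le S^2+2|\mathrm{Ric}(P)|^2.$$
Together with (2.2), this gives
$$|W|^2\le\frac{S^2}6+\Big(\frac16-\frac1{n-2}\Big)|\mathrm{Ric}(P)|^2+\frac{S^2}{2m(n-2)}\le\frac{n-3}{4m}S^2\le\frac14\Big(\frac{mS}n\Big)^2 .$$

Since $mS/n=\frac58s$, we conclude that
$$e+\sqrt3\,|W|\le\frac58\Big(\frac1{\sqrt2}+\frac{\sqrt3}2\Big)s<0.99\,s .$$
Theorem A applies. The last assertion of Theorem B follows from $(1+x)^{-1}\ge1-x$ with $x=\frac5{8m}$. ∎

## 6. Proof of Theorem C

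We verify the hypothesis of Theorem 4.1 at each point. In this section $C$ denotes absolute constants, $\delta$ is small, and $n\ge1/\delta$.

**Step 1: normalization.** Condition (1.1) implies $\bar\lambda>0$. Scale so that $\bar\lambda=(n-2)/n$, or equivalently $s=m(m-1)/n$. Put
$$k=N-\alpha\le\delta N,\qquad \mu=\lambda_{\lfloor\alpha\rfloor+1},\qquad F=\mu I-R .$$
Write $\mathring F=X-Y$, where $X,Y\ge0$ are its positive and negative parts, and let $y=\operatorname{tr}Y$.

Since $\alpha\ge n$, the hypothesis says that $N\bar\lambda-(\lambda_1+\dots+\lambda_\alpha)<k$. The left side equals $k\mu+y$. Therefore
$$\tfrac12\mathrm{Scal}(F)=\tfrac{nm}2(\mu-\bar\lambda)<m-\frac y{2\delta}.$$

Let $m-d$ be the largest eigenvalue of $\mathrm{Ric}(F)$, with unit eigenvector $v$. Let $F'$ be the restriction of $F$ to $V'=v^\perp$. Then
$$\tfrac12\mathrm{Scal}(F')<d-\frac y{2\delta}.\tag{6.1}$$

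In any orthonormal basis, the numbers $F_{ijij}$ with $i<j$ are the values of $\mathring F$ on the orthonormal tensors $(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$. Their negative parts therefore sum to at most $y$. It follows that $\sum_{i<j}|F_{ijij}|\le m$, that $\sum_{i<j}|F'_{ijij}|<d$, and that $\frac12\mathrm{Scal}(F')\ge-y$. Using Ricci eigenbases, we obtain
$$\begin{gathered}0<d\le2m,\qquad y\le4\delta d,\qquad |\mathrm{Scal}(F')|\le2d,\\ |\mathrm{Ric}(F')|^2\le2d^2,\qquad |\mathrm{Ric}(F)|^2\le2m\max\{m-d,\,y\}.\end{gathered}\tag{6.2}$$

**Step 2: operator norms.** Suppose $S$ is a curvature tensor in dimension $p$ and the negative part of $\mathring S$ has trace at most $y$. Then
$$\lambda_{\max}(\mathring S)\le\mathrm{Scal}(S)/p+y .$$
To see this, choose a basis in which a top eigentensor is diagonal. The trace of $\mathring S$ over the traceless diagonal matrices equals $\mathrm{Scal}(S)/p$, and this trace is at least $\lambda_{\max}-y$.

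The compression of $\mathring F$ to $S^2_0(V')$ is $\mathring F'$. Let $X'$ be the compression of $X$ to the same space. Apply the inequality above to $F$ and $F'$, and use (6.1) together with $\operatorname{tr}\mathring F'=\frac{m+2}{2m}\mathrm{Scal}(F')$. This gives
$$\|X\|\le2+y,\qquad \|X'\|\le\frac{2d}m+2y\le C\delta d,\qquad \operatorname{tr}X'\le\Big(1+\frac2m\Big)d,\tag{6.3}$$
where $\|\cdot\|$ is the operator norm.

**Step 3: the Weyl tensor.** Let $B=F(v,\cdot,v,\cdot)$ on $V'$, so that $\operatorname{tr}B=m-d$. Let $F_1$ be the part of $F$ whose components contain $v$ exactly once. The trace part of $B$ contributes a curvature tensor with no Weyl part. Hence
$$|W|^2\le|F'|^2+|B_0|^2+|F_1|^2 .$$
We estimate the three terms in turn.

By (2.1), (6.2) and (6.3),
$$3|F'|^2\le\Big(\sqrt{\|X'\|\operatorname{tr}X'}+y\Big)^2+\frac2m|\mathrm{Ric}(F')|^2\le C\delta d^2.$$

For a unit tensor $h\in S^2_0(V')$,
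$$\mathring F\big((v\otimes v)_0,h\big)=-\frac mn\langle B_0,h\rangle+\frac1n\langle\mathrm{Ric}(F'),h\rangle .$$
The left side has absolute value at most $\sqrt{\|X\|\|X'\|}+y$. Therefore
$$|B_0|^2\le C\delta(d+d^2).\tag{6.4}$$

Finally, let $\mathcal M=\{v\otimes u+u\otimes v:u\in V'\}$, and let $Z$ be the block of $\mathring F$ between $\mathcal M$ and $S^2_0(V')$. The tensor $\overline F(v\otimes v)$ is orthogonal to $\mathcal M$. So is $\overline F(g)$, because $v$ is a Ricci eigenvector. Thus (2.1) gives $3|F_1|^2=2|Z|^2$.

The compression of $\mathring F$ to $\mathcal M$ is $B$, so the compression of $X$ to $\mathcal M$ has norm at most $1+|B_0|+y$. A nonnegative block matrix satisfies $|X_{12}|^2\le\|X_{11}\|\operatorname{tr}X_{22}$. Hence
$$|Z|\le\sqrt{(1+|B_0|+y)(1+2/m)d}+y .$$
Combining the three estimates gives
$$|W|^2\le\tfrac23d+C\sqrt\delta\,(d+d^2).\tag{6.5}$$

**Step 4: the Ricci tensor.** Put $\rho=d/m\in(0,2]$. The restriction of $\mathrm{Ric}(F)$ to $V'$ is $B+\mathrm{Ric}(F')$. Therefore
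$$|E|^2=\frac mn\Big((m-1)(1-\rho)-\frac{\mathrm{Scal}(F')}m\Big)^2+|B_0+\mathrm{Ric}(F')_0|^2 .$$
By (6.2) and (6.4), $(e/s)^2\le(1-\rho)^2+2\rho^2+C\sqrt\delta\,\rho$. Thus
$$e/s\le1-\rho+\tfrac32\rho^2+C\sqrt\delta\,\rho .\tag{6.6}$$
If $\rho\ge\frac35$, the last inequality of (6.2) gives $(e/s)^2\le\frac45+C\delta$ instead. Using (6.6) for $\rho\le\frac35$, we conclude that for small $\delta$,
$$e/s\le1-\rho/20\qquad\text{for all }\rho\in(0,2].\tag{6.7}$$

**Step 5: conclusion.** We have $\psi(x)\le\min\{x^2/(2n),\,2x/n\}$ and $(w/s)^2=\frac{2n^2}{m(m-1)}|W|^2$. Hence
$$\psi(w/s)\le\min\Big\{(1+C\delta)\frac{|W|^2}m,\ \frac{C|W|}m\Big\}.$$

If $d\le\delta^{-1/4}$, then (6.5) and (6.6) give
$$e/s+\psi(w/s)\le1-\rho/3+C\delta^{1/4}\rho<1 .$$
If $d\ge\delta^{-1/4}$, then (6.5) gives $|W|\le C\delta^{1/8}d$, and (6.7) gives
$$e/s+\psi(w/s)\le1-\rho/20+C\delta^{1/8}\rho<1 .$$
In both cases $\nu(e,w)<s$, so Theorem 4.1 applies. Since $S^{n-1}\times S^1$ satisfies (1.1) for every $\theta>\bar\Theta_{n,\alpha}$ [L2], the constant is sharp. ∎

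## 7. Proof of Theorem D

A solution of the ODE with positive scalar curvature blows up in finite time. If it has a negative sectional curvature at all times close to the blow-up, its initial value lies in no pinching set.

**(a)** Let $W_*$ be the Weyl tensor of $\mathbb{CP}^2$ with $1\le\sec\le4$, and let $I_4$ be the tensor of constant curvature $1$ on $\mathbb R^4$. Extend both by zero to $\mathbb R^n$. The curvature tensor of $\mathbb{CP}^2$ is $2I_4+W_*$, so $I_4+W_*$ has nonnegative sectional curvature. Also $Q(W_*)=6W_*$, because $\mathbb{CP}^2$ is symmetric with Einstein constant $6$. Take
$$R(0)=I+\tfrac{cn}{12}(I_4+W_*).$$
Then $\sec\ge1$ and $\mathrm{Scal}=n^2-n+cn$.

Let $S$ be an $O(4)\times O(n-4)$-invariant curvature tensor. Denote by $x,y,z$ its sectional curvatures on planes in $\mathbb R^4$, on mixed coordinate planes, and on planes in $\mathbb R^{n-4}$. The operator $\tilde W_*$ is supported on the traceless $4\times4$ matrices, where $\tilde S=x\tilde I$. By (2.4) and (3.1), $Q(S,W_*)=xQ(I,W_*)=0$.

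The solution therefore has the form $S+uW_*$, where $u'=6u^2$ and
$$x'=3x^2+(n-4)y^2,\qquad y'=y\big(3x+y+(n-5)z\big),\qquad z'=(n-5)z^2+4y^2.$$
The coefficient $u$ blows up at time $2/(cn)$.

Put $x=n\xi$ and multiply time by $n$. As $n\to\infty$, the system for $S$ converges to
$$\xi'=3\xi^2,\qquad y'=y(3\xi+z),\qquad z'=z^2,\qquad (\xi,y,z)(0)=(c/12,1,1).$$
Its lifespan is $\min\{4/c,1\}$, which exceeds $2/c$. So for large $n$, the tensor $S$ stays bounded while $u\to\infty$. Since $W_*$ has a negative sectional curvature, this proves (a).

**(b)** Consider diagonal tensors with
$$K_{12}=-b,\qquad K_{1j}=x,\qquad K_{2j}=y,\qquad K_{jk}=z\qquad(j,k\ge3).$$
By (2.5),
$$\begin{aligned}b'&=-b^2-(n-2)xy,& x'&=x^2+(n-3)xz-by,\\ y'&=y^2+(n-3)yz-bx,\qquad& z'&=(n-3)z^2+x^2+y^2.\end{aligned}$$
The region $\{b>0,\ x<0,\ y>0\}$ is preserved. Indeed, inside it each of $f=b,-x,y$ satisfies $f'\ge-af$ with $a$ locally bounded in time.

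Fix a large constant $A$. Take the initial values
$$b_0=\tfrac18\min\{\alpha,n\},\qquad y_0=An/b_0,\qquad x_0=z_0=1.$$
If $C\ge64A^2$, then $b_0\ge A\sqrt n$ and $8A\le y_0\le\sqrt n$.

Pass to the variables $(b/b_0,\ x,\ y/y_0,\ z)$ and multiply time by $An$. All four variables start at $1$. Every coefficient of the rescaled system is at most $1/A$ in absolute value, except for the term $-(b/b_0)(y/y_0)$ in $x'$. If $A$ is a sufficiently large absolute constant, the solution at rescaled time $2$ is close to $(1,-1,1,1)$. It has then entered the preserved region, so its initial value lies in no pinching set.

It remains to check the curvature conditions. We have
$$R(0)=I+(y_0-1)\Gamma-(y_0+b_0)\Pi ,$$
where $I-\Gamma$ is the curvature tensor of the unit cylinder with axis $e_2$, and $\Pi$ is diagonal with the single nonzero entry $K_{12}=1$. The operator of the second kind on the cylinder has eigenvalues at most $1$, so $\mathring\Gamma\ge0$. The nonzero eigenvalues of $\overline\Pi$ are $1,1,-1$. Consequently
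$$\lambda_1+\dots+\lambda_\alpha\ge\alpha-2(y_0+b_0)\ge\alpha-\tfrac12\min\{\alpha,n\}>0 .$$
This proves $\alpha$-positivity. It also proves (1.1) when $\alpha\le n$, since then $\bar\Theta_{n,\alpha}>0$.

If $\alpha\ge n$, then $y_0=8A$ and $0<\bar\lambda\le1+16A/n$. Hence
$$-\alpha\bar\Theta_{n,\alpha}\bar\lambda\le(\alpha-n)\frac n{n-2}\Big(1+\frac{16A}n\Big)<\alpha-\frac n2,$$
provided $\alpha\le n^2/C$ with $C$ large. This proves (b). ∎
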